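\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}

\title[Optimal estimates on mixed derivatives]{Optimal analytic estimates on mixed derivatives of Coulombic wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of all partial derivatives of atomic wave functions near the singularities of the many-body Coulomb potential. The derivative $\partial^\alpha\psi$ is bounded by $C^{|\alpha|}\alpha!$ times an explicit weight, a maximum over the partitions of the differentiated electrons into pairs and singletons. This improves estimates of Fournais and S{\o}rensen and of Hearnshaw, both in the order of the singularity and in the dependence on $\alpha$. The weight is optimal: the positive ground state of any atom obeys a matching lower bound, for every $\alpha$ and in every regime of coalescence. We also obtain analytic bounds for the one-electron density up to the nucleus.
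\end{abstract}

\maketitle

\section{Introduction and results}

Atomic eigenfunctions are real analytic as long as no two particles meet, and in general only Lipschitz continuous where they do \cite{Kato}. Their structure at such points is described in \cite{sharp,KS}. The growth of their higher derivatives has been studied in weighted Sobolev spaces \cite{ACN,AMN} and pointwise \cite{FS,HS,He}. The known pointwise bounds gain one power of a distance over what scaling predicts, as does the ground state of Hydrogen. We show that a derivative involving several electrons gains more, and we find exactly how much.

Consider $N$ electrons at $\bx=(x_1,\dots,x_N)\in\R^{3N}$ and a nucleus of charge $Z>0$ at $x_0:=0$. A \emph{pair} is a set $e=\{j,k\}$ with $0\le j<k\le N$, and we write $x_e=x_k-x_j$. The same notation is used for all vectors in $\C^{3N}$. The Hamiltonian is
\begin{equation}\label{H}
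 H=-\Delta+V,\qquad V(\bx)=\sum_e\frac{q_e}{|x_e|},\qquad
 q_e=\begin{cases}-Z,&0\in e,\\ 1,&0\notin e,\end{cases}
\end{equation}
with domain $W^{2,2}(\R^{3N})$. No permutation symmetry is imposed. We study local solutions of
\begin{equation}\label{eigen}
 H\psi=E\psi,\qquad E\in\C,
\end{equation}
and identify them with their continuous representatives. All constants may depend on $N$, $Z$ and $E$.

For a multiindex $\alpha=(\alpha_1,\dots,\alpha_N)\in(\N_0^3)^N\setminus\{0\}$ let $m_j=|\alpha_j|$ and $Q_\alpha=\{j\mid m_j\ge1\}$. Let $\Sigma$ be the set where $x_e=0$ for some pair $e$, and $\Sigma^\alpha$ the set where $x_e=0$ for some pair meeting $Q_\alpha$. Put
\[
 \lambda_\alpha(\bx)=\min\{1,d(\bx,\Sigma^\alpha)\},\qquad
 r_e(\bx)=\min\{1,|x_e|\},\qquad r_j(\bx)=\min_{e\ni j}r_e(\bx).
\]
The main theorem of Fournais and S{\o}rensen \cite[Theorem~1.1]{FS} states that, for $1<p\le\infty$, $0<r<R<1$ and $\lambda_\alpha=\lambda_\alpha(\bx)>0$, solutions $\psi\in W^{2,2}_{\rm loc}(\R^{3N})$ satisfy
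\begin{equation}\label{FS}
 \|\partial^\alpha\psi\|_{L^p(B(\bx,r\lambda_\alpha))}
 \le C(p,\alpha,r,R)\,\lambda_\alpha^{1-|\alpha|}\,
 \big\||\psi|+|\nabla\psi|\big\|_{L^p(B(\bx,R\lambda_\alpha))}.
\end{equation}
They also proved \cite[Proposition~A.2]{FS} that, for all $R>0$ and all $\bx$,
\begin{equation}\label{apriori}
 \big\||\psi|+|\nabla\psi|\big\|_{L^\infty(B(\bx,R/2))}\le C_R\|\psi\|_{L^2(B(\bx,R))}.
\end{equation}
The strongest general pointwise bound known to us is due to Hearnshaw \cite[Theorem~1.3]{He}, building on \cite{HS}. For partial derivatives of eigenfunctions, and combined with \eqref{apriori}, it reads
\begin{equation}\label{He}
 |\partial^\alpha\psi(\bx)|\le C(\alpha,R)\Big(\min_{j\in Q_\alpha}r_j\Big)\prod_{j\in Q_\alpha}r_j^{-m_j}\;\|\psi\|_{L^2(B(\bx,R))}.
\end{equation}

Our weight is defined as follows. Let $\mathcal M_\alpha$ be the set of partitions of $Q_\alpha$ into blocks of one or two elements. For a block $J$ let $m_J=\sum_{j\in J}m_j$. The distance $r_J$ has been defined when $J$ is a pair, and we set $r_{\{j\}}=r_j$. Then
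\begin{equation}\label{W}
 W_\alpha(\bx):=\max_{M\in\mathcal M_\alpha}\ \prod_{J\in M}r_J(\bx)^{1-m_J}.
\end{equation}

\begin{thm}\label{thm:main}
There is a constant $C=C(N,Z,E)$ with the following property. Let $|\alpha|\ge1$, $\bx\in\R^{3N}\setminus\Sigma^\alpha$ and $0<\ell\le1$, and let $\psi\in W^{2,2}(B(\bx,\ell))$ solve \eqref{eigen} in $B(\bx,\ell)$. Then
\begin{equation}\label{main}
 |\partial^\alpha\psi(\bx)|\le C^{|\alpha|}\alpha!\;\ell^{1-|\alpha|}\,W_\alpha(\bx/\ell)\;
 \ell^{-3N}\int_{B(\bx,\ell)}\big(|\psi|+|\nabla\psi|\big).
\end{equation}
\end{thm}

The two extreme choices of $\ell$ improve \eqref{He} and \eqref{FS}, respectively.

\begin{cor}\label{cor}
Let $\psi\in W^{2,2}_{\rm loc}(\R^{3N})$ solve \eqref{eigen}, let $|\alpha|\ge1$, and let $\bx\notin\Sigma^\alpha$.
\begin{itemize}
\item[(i)] For every $R>0$,
\[
 |\partial^\alpha\psi(\bx)|\le C_R^{|\alpha|}\alpha!\,W_\alpha(\bx)\,\|\psi\|_{L^2(B(\bx,R))}.
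\]
\item[(ii)] The estimate \eqref{FS} holds for all $p\in[1,\infty]$, with
\[
 C(p,\alpha,r,R)=C^{|\alpha|}\alpha!\,(R-r)^{1-|\alpha|}.
\]
\end{itemize}
\end{cor}

Our second result says that $W_\alpha$ is the true size of $\partial^\alpha\psi$. A derivative can have zeros, so we take its supremum over the cell
\[
 \mathcal C_\varepsilon(\bx)=\big\{\by\in\R^{3N}\ \big|\ |y_e-x_e|\le\varepsilon|x_e|\text{ for all pairs }e\big\}.
\]
On this cell every interparticle distance changes by at most the fraction $\varepsilon$.

\begin{thm}\label{thm:opt}
Let $\psi\in W^{2,2}(\R^{3N})$ be an eigenfunction of $H$ with $\psi(0)\ne0$, and assume $2Z\notin\{1,\dots,N-1\}$. For all $|\alpha|\ge1$, $\varepsilon\in(0,1)$ and $L>0$ there is $c>0$ such that
\begin{equation}\label{opt}
 c\,W_\alpha(\bx)\le\sup_{\mathcal C_\varepsilon(\bx)}|\partial^\alpha\psi|\le c^{-1}W_\alpha(\bx)
 \qquad\text{for all }\bx\notin\Sigma\text{ with }|\bx|\le L.
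\end{equation}
Both hypotheses hold automatically if the eigenvalue is the bottom of the spectrum of $H$.
\end{thm}

\begin{remark}\label{rem}
\
\begin{enumerate}
\item[(i)] Let $r_{(1)}\le r_{(2)}\le\cdots$ be the numbers $r_j$, $j\in Q_\alpha$, in increasing order. Since $r_J\ge r_j$ for $j\in J$, and blocks have at most two elements,
\[
 W_\alpha\le\big(r_{(1)}r_{(3)}r_{(5)}\cdots\big)\prod_{j\in Q_\alpha}r_j^{-m_j},
 \qquad
 W_\alpha\le\lambda_\alpha^{\lceil|Q_\alpha|/2\rceil-|\alpha|}.
\]
The bound \eqref{He} has only the factor $r_{(1)}$. The pointwise exponent $1-|\alpha|$ of \cite{FS} is improved as soon as three electrons are differentiated, and the new exponent is attained when all distances are comparable. There is a gain already for Helium. If $m_1=m_2=2$ and $|x_1|\ll|x_2|\ll1$, then $W_\alpha$ is comparable to $|x_1|^{-1}|x_2|^{-1}+|x_2|^{-3}$, while \eqref{He} gives $|x_1|^{-1}|x_2|^{-2}$.

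\item[(ii)] If all $m_j\le1$, then $W_\alpha$ is the largest product of factors $r_{\{j,k\}}^{-1}$ over disjoint pairs of differentiated electrons. This is a pointwise counterpart of the mixed regularity known in Sobolev and Barron norms; see \cite{KY,MY} and the references there.

\item[(iii)] Factorial growth in $\alpha$ is necessary, since the Hydrogen ground state $e^{-|x|/2}$ is not entire. Factorial bounds near two-particle coalescence points follow from \cite{KS}. For Hartree--Fock orbitals they were proved in \cite{MM}.

\item[(iv)] The bottom of the spectrum is an eigenvalue whenever $N<Z+1$ \cite{Zh}. So Theorem~\ref{thm:opt} covers all neutral atoms and positive ions. We do not track the dependence of $c$ on $\alpha$. Nor do we claim a lower bound for eigenfunctions with $\psi(0)=0$. Totally antisymmetric ones, for example, are more regular \cite{FSob}.
\end{enumerate}
\end{remark}

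The one-electron density of an eigenfunction is
\[
 \rho=\sum_{j=1}^N\rho_j,\qquad \rho_j(x_j)=\int_{\R^{3N-3}}|\psi(\bx)|^2\,d\hat\bx_j,
\]
where $\hat\bx_j$ stands for all variables except $x_j$. It is real analytic away from the nucleus \cite{analytic,Je}. The next estimate was proved in \cite[Theorem~1.8]{FS} with an unspecified dependence on $\beta$.

\begin{thm}\label{thm:rho}
Let $\psi\in W^{2,2}(\R^{3N})$ be an eigenfunction of $H$ and let $R>0$. For all $\beta\in\N_0^3\setminus\{0\}$ and $x\in\R^3\setminus\{0\}$,
\[
 |\partial^\beta\rho(x)|\le C_R^{|\beta|}\beta!\,\min\{1,|x|\}^{1-|\beta|}\int_{B(x,R)}\rho(y)\,dy.
\]
\end{thm}

The proof needs derivatives in arbitrary directions, including those parallel to a singularity. For $\bx\in\R^{3N}$ let
\[
 T_\bx=\{\bv\in\C^{3N}\mid v_e=0\text{ whenever }x_e=0\}.
\]
By a \emph{graph} we mean a set of pairs $e$ with $x_e\neq0$, viewed as edges on $\{0,\dots,N\}$. A \emph{forest} is a graph without cycles, possibly empty. For a forest $F$ put
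\[
 \|\bv\|_F=|\bv|+\sum_{e\in F}\frac{|v_e|}{r_e}.
\]

\begin{prop}\label{prop:dir}
Let $\psi\in W^{2,2}_{\rm loc}(\R^{3N})$ solve \eqref{eigen} and let $R>0$. For all $\bx\in\R^{3N}$, $m\ge1$ and $\bv^1,\dots,\bv^m\in T_\bx$,
\[
 |\partial_{\bv^1}\cdots\partial_{\bv^m}\psi(\bx)|\le C_R^m\,m!\,
 \max_{F\ \mathrm{forest}}\Big(\prod_{e\in F}r_e\prod_{i=1}^m\|\bv^i\|_F\Big)\,\|\psi\|_{L^2(B(\bx,R))}.
\]
\end{prop}

This applies in particular to the cluster derivatives considered in \cite{FS,HS,He}.

\subsection{Organisation of the paper and ideas of the proofs}

The proofs in \cite{FS,HS,He} remove a Jastrow factor, rescale, and apply elliptic regularity. We keep the rescaling, but work with the heat kernel.

In its Dyson series we write each Coulomb potential as an integral of Gaussians. Scholz and Yserentant \cite{SY} used a related Gaussian expansion of a Neumann series for approximation purposes. Each term of our expansion is governed by an electrical network. By the classical star--mesh transformation, it equals $\prod_e\exp(-c_e|x_e|^2)$ times a harmless factor, with all $c_e\ge0$. Moreover, $c_e$ can be large only if the two particles in $e$ are linked by interactions at early times. Making $c_e$ large on the $k$ edges of a forest therefore takes $k$ early interactions, and each of these costs a small factor. This is proved in Appendix~\ref{app}.

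In Section~\ref{sec:main} we expand the product over $e$, as in the Mayer expansion of statistical mechanics. Cauchy's inequalities then give Theorem~\ref{thm:main}. Corollary~\ref{cor} and Proposition~\ref{prop:dir} follow in Section~\ref{sec:cor}.

Theorem~\ref{thm:opt} is proved in Section~\ref{sec:opt}. Analytic continuation reduces it to configurations whose length scales are well separated. There we compute the leading term of $\partial^\alpha\psi$ and show that it does not cancel. Section~\ref{sec:rho} treats the density by a change of variables of the type introduced by Hunziker \cite{Hu} and applied to $\rho$ by Jecko \cite{Je}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $\bx\in\R^{3N}$. For a graph $S$ let
\[
 D_S=\big\{\zeta\in T_\bx\ \big|\ |\zeta|<\tfrac18,\ |\zeta_e|<\tfrac18r_e\text{ for all }e\in S\big\},
 \qquad D(\bx)=\bigcap_SD_S.
\]
The theorem rests on the following decomposition.

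\begin{lem}\label{lem:dec}
Let $0<\ell\le1$ and $B=B(\bx,1)$. Let $\psi\in W^{2,2}(B)$ satisfy $(-\Delta+\ell V-\ell^2E)\psi=0$. Denote its mean over $B$ by $\langle\psi\rangle$, and put $\mathcal N=\ell\|\psi\|_{L^1(B)}+\|\nabla\psi\|_{L^1(B)}$. There are holomorphic functions $\psi_S$ on $D_S$, one for each graph $S$, such that
\[
 \psi(\bx+\zeta)=\langle\psi\rangle+\sum_S\psi_S(\zeta)\qquad\text{for real }\zeta\in D(\bx),
\]
and, with $C=C(N,Z,E)$,
\begin{equation}\label{dec}
 \sup_{D_S}|\psi_S|\le C\mathcal N\prod_{e\in F}r_e\qquad\text{for every forest }F\subset S.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Lemma~\ref{lem:dec}]
Let $\bx\notin\Sigma^\alpha$ and let $S$ be a graph. For $j\in Q_\alpha$ put
\[
 r_j^S=\min\big(\{1\}\cup\{r_e\mid j\in e\in S\}\big)\ge r_j.
\]
Consider the polydisc in which each coordinate of $\zeta_j$, $j\in Q_\alpha$, has modulus at most $r_j^S/(64N)$, and all other coordinates vanish. It lies in $\frac12D_S$. Hence every holomorphic $f$ on $D_S$ satisfies
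\begin{equation}\label{cauchy}
 \sup_{\frac12D_S}|\partial^\alpha f|\le(64N)^{|\alpha|}\alpha!\prod_{j\in Q_\alpha}(r_j^S)^{-m_j}\,\sup_{D_S}|f|.
\end{equation}

Order the pairs by increasing $r_e$, breaking ties in a fixed way. Let each $j\in Q_\alpha$ with $r_j^S<1$ select the first pair of $S$ that contains $j$. The selected pairs form a forest $F_S$, because the last pair of a cycle cannot be selected by either of its endpoints. Let $M_S\in\mathcal M_\alpha$ be the partition whose two-element blocks are the pairs selected by both endpoints. Then
\begin{equation}\label{WS}
 W_S:=\prod_{e\in F_S}r_e\prod_{j\in Q_\alpha}(r_j^S)^{-m_j}
 =\prod_{\substack{J\in M_S\\|J|=2}}r_J^{1-m_J}\prod_{\{j\}\in M_S}(r_j^S)^{1-m_j}\le W_\alpha(\bx).
\end{equation}
We apply \eqref{dec} with $F=F_S$ and sum over $S$. For $\psi$ as in the lemma, extended holomorphically, this gives
\begin{equation}\label{complex}
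 \sup_{\zeta\in\frac12D(\bx)}|\partial^\alpha\psi(\bx+\zeta)|\le C^{|\alpha|}\alpha!\,W_\alpha(\bx)\,\mathcal N.
\end{equation}

If $\psi$ is as in the theorem, then $\psi(\ell\,\cdot)$ satisfies the hypotheses of the lemma at the point $\bx/\ell$, with $\mathcal N=\ell^{1-3N}\int_{B(\bx,\ell)}(|\psi|+|\nabla\psi|)$. So \eqref{complex} implies \eqref{main}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
We use the notation and results of Appendix~\ref{app}. For $0<t\le1$, the operator $P_t=e^{-t(-\Delta+\ell V)}$ has the kernel $\int\ell^nK_\omega\,d\mu_t(\omega)$, where $K_\omega$ is the Gaussian \eqref{gauss}.

Write $z^2=z\cdot z$ for $z\in\C^3$, and let $\zeta\in T_\bx$. In $K_\omega(\bx+\zeta,\by)$ insert
\[
 e^{-c_e(x_e+\zeta_e)^2}=e^{-c_e|x_e|^2}+\big(e^{-c_e(x_e+\zeta_e)^2}-e^{-c_e|x_e|^2}\big)
\]
and multiply out. The bracket vanishes if $x_e=0$. Thus $K_\omega(\bx+\zeta,\by)=\sum_SK_{\omega,S}(\zeta,\by)$, where the graph $S$ lists the pairs for which the bracket was chosen.

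If $|\zeta_e|\le|x_e|/8$, then $|(x_e+\zeta_e)^2-|x_e|^2|\le\frac{17}{64}|x_e|^2$. With $u=c_e|x_e|^2\ge0$, the bracket is then bounded by
\[
 \tfrac{17}{64}\,u\,e^{-47u/64}\le e^{-u/2}\min\{1,u\}.
\]
By Lemma~\ref{lem:net}(iii), and since either $\tau_e\le1$ or $\tau_e=\infty$,
\[
 \min\{1,c_e|x_e|^2\}\le\varphi_e(\tau_e),\qquad\text{where }\ \varphi_e(\tau):=\min\{1,Nr_e^2/\tau\}.
\]
Also, $\operatorname{Re}(x_j+\zeta_j-y_k)^2\ge\frac12|x_j-y_k|^2-|\zeta_j|^2$. So in each $K_{\omega,S}$ we keep at least half of the exponent $\mathcal E(\bx,\by)$. Lemma~\ref{lem:net}(i) and (ii) now give, for $\zeta\in D_S$ and every forest $F\subset S$,
\begin{equation}\label{KS}
 |K_{\omega,S}(\zeta,\by)|\le k_\omega\exp\Big(\frac{|\zeta|^2}{4t}-\frac{|\bx-\by|^2}{8t}\Big)\prod_{e\in F}\varphi_e(\tau_e).
\end{equation}
By Lemma~\ref{lem:net}(iv), the last product vanishes if $n<|F|$. Otherwise it is at most $\sum_\iota\prod_{e\in F}\varphi_e(t_{\iota(e)})$, summed over the bijections $\iota:F\to\{1,\dots,|F|\}$. Since $\int_0^\infty\varphi_e(\tau)\tau^{-1/2}d\tau=4\sqrt N\,r_e$, Lemma~\ref{lem:meas} yields
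\begin{equation}\label{kernelS}
 \int\sup_{\zeta\in D_S}|K_{\omega,S}(\zeta,\by)|\,d|\mu_t|(\omega)
 \le Ct^{-3N/2}\exp\Big(\frac1{256t}-\frac{|\bx-\by|^2}{8t}\Big)\prod_{e\in F}r_e.
\end{equation}

To localise, take a translate $\chi\in C_c^\infty(B)$ of a fixed function, with $\chi=1$ on $B(\bx,\frac12)$. Put $Gf=-2\nabla\chi\cdot\nabla f-(\Delta\chi)f$ and $\psi_t=e^{t\ell^2E}\psi$. Since $(-\Delta+\ell V-\ell^2E)(\chi\psi)=G\psi$, we have
\[
 \chi\psi=P_1(\chi\psi_1)+\int_0^1P_tG\psi_t\,dt.
\]
Subtracting the same identity for the constant $\langle\psi\rangle$ and the free semigroup, we get
\begin{equation}\label{rep}
\begin{split}
 \chi(\psi-\langle\psi\rangle)={}&(P_1-e^{\Delta})(\chi\psi_1)+e^\Delta\big(\chi(\psi_1-\langle\psi\rangle)\big)\\
 &+\int_0^1\Big[(P_t-e^{t\Delta})G\psi_t+e^{t\Delta}G(\psi_t-\langle\psi\rangle)\Big]dt.
\end{split}
\end{equation}
The operator $e^{t\Delta}$ is the term $n=0$ of the expansion. By Poincar\'e's inequality, the functions on which it acts in \eqref{rep} have $L^1$-norm at most $C\mathcal N$. The operator $P_t-e^{t\Delta}$ consists of the terms $n\ge1$, which carry a factor $\ell^n\le\ell$. The functions on which it acts have $L^1$-norm at most $C\mathcal N/\ell$.

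Define $\psi_S(\zeta)$ by replacing $K_\omega$ with $K_{\omega,S}(\zeta,\cdot)$ on the right side of \eqref{rep}. On the support of $Gf$ we have $|\bx-\by|\ge\frac12$, and $t^{-3N/2}e^{-7/(256t)}$ is bounded. So \eqref{kernelS} shows that $\psi_S$ is holomorphic on $D_S$ and satisfies \eqref{dec}. Finally, the right side of \eqref{rep} is continuous on $B(\bx,\frac18)$ by dominated convergence, so \eqref{rep} holds pointwise there.
\end{proof}

\section{Proof of Corollary~\ref{cor} and Proposition~\ref{prop:dir}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), take $\ell=\min\{1,R/2\}$ in \eqref{main}, and use \eqref{apriori} and $W_\alpha(\bx/\ell)\le W_\alpha(\bx)$.

For (ii), take $\ell=(R-r)\lambda_\alpha(\bx)$. If $\by\in B(\bx,r\lambda_\alpha(\bx))$, then $|y_e|\ge d(\by,\Sigma^\alpha)\ge\ell$ for all $e$ meeting $Q_\alpha$. Hence $W_\alpha(\by/\ell)=1$. Apply \eqref{main} at each such $\by$ and use Young's inequality.
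\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dir}]
Rescaling by $\ell=\min\{1,R/2\}$ changes each $r_e$ by a factor between $1$ and $1/\ell$. In view of \eqref{apriori}, it therefore suffices to estimate the derivatives at $0$ of each $\psi_S$ in Lemma~\ref{lem:dec}. We may assume that all $\bv^i\neq0$.

Let $F$ be a minimal spanning forest of $S$ for the lengths $r_e$. The endpoints of any $f\in S$ are joined by a path in $F$ all of whose pairs satisfy $r_e\le r_f$. Hence $|v_f|/r_f\le\|\bv\|_F$ for all $\bv$. It follows that $\sum_iz_i\bv^i\in D_S$ whenever $|z_i|\le(9m\|\bv^i\|_F)^{-1}$ for all $i$. Cauchy's inequality in $z_1,\dots,z_m$ and \eqref{dec} give
\[
 |\partial_{\bv^1}\cdots\partial_{\bv^m}\psi_S(0)|\le C\mathcal N(9m)^m\prod_{e\in F}r_e\prod_{i=1}^m\|\bv^i\|_F.
\]
Since $m^m\le e^mm!$, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:opt}}\label{sec:opt}

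An eigenfunction at the bottom of the spectrum is a multiple of a strictly positive function \cite{Si}. By Lieb's theorem \cite{Li}, which is independent of statistics, it can exist only if $N<2Z+1$. This proves the last assertion of the theorem. The upper bound in \eqref{opt} follows from Corollary~\ref{cor}(i). Note also that $\psi$ is bounded, by \eqref{apriori}.

Suppose that the lower bound fails. Then there are $\bx^p\notin\Sigma$, $p\in\N$, with $|\bx^p|\le L$ and
\begin{equation}\label{fail}
 W_\alpha(\bx^p)^{-1}\sup_{\mathcal C_\varepsilon(\bx^p)}|\partial^\alpha\psi|\to0.
\end{equation}
We pass to subsequences freely. We write $\asymp$ for comparability uniformly in large $p$.

\subsection*{Step 1: Separation of scales}
We may assume that all $\bx^p$ have the same minimal spanning tree on $\{0,\dots,N\}$ for the lengths $|x_e^p|$. We may also assume that its edges $g_1,\dots,g_N$ have lengths $d_1^p\ge\dots\ge d_N^p$. The \emph{level} $l(e)$ of a pair is the least $l$ such that $g_l$ lies on the tree path joining the endpoints of $e$. By minimality of the tree,
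\[
 d^p_{l(e)}\le|x_e^p|\le Nd^p_{l(e)}.
\]

For $\xi\in(\R^3)^N$ let $\by^p(\xi)$ be the configuration with $y^p_{g_l}=d_l^p\xi_l$ for all $l$. Along a subsequence,
\[
 y_e^p(\xi)/d^p_{l(e)}\to L_e(\xi)=\pm\xi_{l(e)}+\sum_{k>l(e)}\vartheta_{ek}\xi_k,\qquad|\vartheta_{ek}|\le1.
\]
The set $\Omega=\{\xi\mid L_e(\xi)\ne0\text{ for all }e\}$ is the complement of finitely many subspaces of codimension three, so it is connected. We may assume that $\bx^p=\by^p(\xi^p)$ with $\xi^p\to\xi^0$. Then $|L_e(\xi^0)|\ge1$, so $\xi^0\in\Omega$.

Put $u_p(\xi)=(\partial^\alpha\psi)(\by^p(\xi))/W_\alpha(\bx^p)$. Locally uniformly in $\Omega$ we have $r_e(\by^p(\xi))\asymp d^p_{l(e)}$, and hence $W_\alpha(\by^p(\xi))\asymp W_\alpha(\bx^p)$. By \eqref{complex}, each point of $\Omega$ is thus the centre of a complex ball on which the $u_p$, for large $p$, are holomorphic and uniformly bounded. By \eqref{fail}, $u_p\to0$ on a real neighbourhood of $\xi^0$. Vitali's theorem and connectedness show that $u_p\to0$ locally uniformly on $\Omega$.

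For each integer $K\ge4$, the compact set where $\frac12K^{-l}\le|\xi_l|\le K^{-l}$ for all $l$ lies in $\Omega$. Choose $p=p(K)$ so large that $|\partial^\alpha\psi|\le W_\alpha/K$ on its image under $\by^p$, and put $\sigma_l=K^{-l}d_l^{p(K)}$. We index this new sequence by $p$ again and suppress the index. With $\sigma_0=1$, we have
\[
 \sigma_{l+1}/\sigma_l\to0\qquad(0\le l<N).
\]
From now on $\by(\xi)$ is defined by $y_{g_l}=\sigma_l\xi_l$, for $\xi$ in $\mathcal O=\{\frac12<|\xi_l|<1\text{ for all }l\}$.

Let $A_l$ and $B_l$ be the two components of the forest $\{g_k\mid k>l\}$ that are joined by $g_l$. The pairs of level $l$ are those with one endpoint in each. We name the components so that
\[
 y_j-y_k=\sigma_l(\xi_l+o(1))\qquad(j\in A_l,\ k\in B_l).
\]
The level of a singleton $\{j\}$ is $l(j)=\max_{e\ni j}l(e)$. It is the only $l$ for which $\{j\}$ equals $A_l$ or $B_l$. Put
\[
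 w_M=\prod_{J\in M}\sigma_{l(J)}^{1-m_J}\quad(M\in\mathcal M_\alpha),\qquad w=\max_Mw_M.
\]
Then $W_\alpha(\by(\xi))\asymp w$, and so
\begin{equation}\label{null}
 w^{-1}(\partial^\alpha\psi)(\by(\xi))\to0\qquad\text{locally uniformly on }\mathcal O.
\end{equation}
We may assume that every monomial in $\sigma_1^{\pm1},\dots,\sigma_N^{\pm1}$ converges in $[0,\infty]$. Then $\theta_M=\lim w_M/w$ exists. Call $M$ \emph{dominant} if $\theta_M>0$. At least one partition is dominant.

\subsection*{Step 2: Dominant partitions}
Suppose that a dominant partition has a block $\{j\}$ with $m_j=1$. Add one derivative $\partial/\partial x_{j,1}$ to $\alpha$. This multiplies $w$ by at least a constant times $\sigma_{l(j)}^{-1}$. On the other hand,
\[
 \frac{\partial}{\partial x_{j,1}}=\sum_{l:\,j\in g_l}\pm\,\sigma_l^{-1}\frac{\partial}{\partial\xi_{l,1}},
\]
and $\sigma_l\ge\sigma_{l(j)}$ in this sum. As in Step~1, the functions in \eqref{null} have locally bounded holomorphic extensions, so their $\xi$-derivatives tend to zero too. Hence \eqref{null} holds for the new $\alpha$. After at most $N$ such changes, we may assume that
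\begin{equation}\label{two}
 m_J\ge2\quad\text{for every block $J$ of every dominant partition.}
\end{equation}

For $M\in\mathcal M_\alpha$ and $j\in Q_\alpha$, let $\phi_M(j)$ be the level of the block containing $j$. Let $\Lambda(M)$ be the range of $\phi_M$. Put $A_l^*=\{j\in A_l\cap Q_\alpha\mid\phi_M(j)\le l\}$, and define $B_l^*$ likewise.

\begin{lem}\label{lem:comb}
Let $M$ be dominant.
\begin{itemize}
\item[(i)] If $A_l$ is a singleton block of $M$, then $B_l^*=\emptyset$. The same holds with $A$ and $B$ interchanged.
\item[(ii)] For each $l\in\Lambda(M)$ there is exactly one block $J_l\in M$ of level $l$.
\item[(iii)] The numbers $n_l^+=\sum_{j\in J_l\cap A_l}m_j$ and $n_l^-=\sum_{j\in J_l\cap B_l}m_j$ depend on the dominant partition $M$ only through $\Lambda(M)$.
\end{itemize}
\end{lem}

\begin{proof}
No modification of $M$ can multiply $w_M$ by a factor tending to infinity. We show that each violation would allow one.

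(i) Let $A_l=\{j\}\in M$ and $k\in B_l^*$. If $\{k\}\in M$, then $l(k)=l$, and merging the two blocks gains $\sigma_l^{-1}$. Otherwise $k$ lies in a block $\{k,k'\}$ with $k'\ne j$, whose level $l'$ is therefore less than $l$. Replace these two blocks by $\{j,k\}$ and $\{k'\}$. As $l(k')\ge l'$, this gains at least $(\sigma_{l'}/\sigma_l)^{m_k}$.

(ii) By (i), a singleton shares its level with no other block. If $\{j,k\},\{j',k'\}\in M$ with $j,j'\in A_l$ and $k,k'\in B_l$, replace them by $\{j,j'\},\{k,k'\}$. Both new levels exceed $l$, so the gain tends to infinity.

(iii) We claim that $n_l^+=\max\{m_j\mid j\in A_l^*\}$ for $l\in\Lambda(M)$, with $\max\emptyset=0$, and likewise for $n_l^-$. If $J_l$ does not meet $A_l$, this is (i). Otherwise let $j\in J_l\cap A_l$, and suppose that $j'\in A_l^*$ has $m_{j'}>m_j$. Then $l(j),l(j')>l$. So $j$ and $j'$ lie in two-element blocks, of levels $l$ and, by (ii), $l'<l$. Exchanging $j$ and $j'$ preserves these levels and gains $(\sigma_{l'}/\sigma_l)^{m_{j'}-m_j}$. This proves the claim.

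Each of $A_l$, $B_l$ is either a single vertex or equal to $A_k\cup B_k$ for some $k>l$. In the first case, the corresponding starred set is its intersection with $Q_\alpha$. In the second case, it is $A_k^*\cup B_k^*$, with $J_k$ removed if $k\in\Lambda(M)$. By the claim and descending induction on $l$, the set $\Lambda(M)$ determines the multisets of the values $m_j$ on $A_l^*$ and on $B_l^*$. Hence it determines $n_l^\pm$.
\end{proof}

\subsection*{Step 3: The negligible diagrams}
Fix $\xi\in\mathcal O$ and let $\bx=\by(\xi)$. We may assume that the ordering of the pairs used in Section~\ref{sec:main} is independent of $p$. Then so are $F_S$ and $M_S$.

Let $\delta\in(0,1)$ and $I_l=[\delta\sigma_l^2,\sigma_l^2/\delta]$. For large $p$ these intervals are disjoint and lie in $(0,\delta)$. For $\Lambda\subset\{1,\dots,N\}$ let $\mathcal G_\Lambda$ be the set of diagrams of duration $1$ (see Appendix~\ref{app}) with the following property. For each $l\in\Lambda$ there is one interaction with time in $I_l$ and pair of level $l$, and there are no other interactions before time $\delta$.

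In the identity $\psi=e^Ee^{-H}\psi$, let $U_\Lambda$ be the contribution of $\mathcal G_\Lambda$. Let $U'$ be that of the set $\mathcal G'$ of all remaining diagrams. Thus $\psi=\sum_\Lambda U_\Lambda+U'$. We claim that
\begin{equation}\label{bad}
 \limsup_{p\to\infty}w^{-1}|\partial^\alpha U'(\bx)|\le C\delta^{1/4},
\end{equation}
with $C$ independent of $\delta$. By \eqref{cauchy} and \eqref{KS},
\begin{equation}\label{badsum}
 |\partial^\alpha U'(\bx)|\le C\sum_S\prod_{j\in Q_\alpha}(r_j^S)^{-m_j}\int_{\mathcal G'}k_\omega\prod_{e\in F_S}\varphi_e(\tau_e)\,d|\mu_1|(\omega).
\end{equation}
The term with index $S$ is at most $CW_S$, and $W_S$ is comparable to a monomial in the $\sigma_l^{\pm1}$. So we need only consider graphs with $W_S\asymp w$.

For such $S$, \eqref{WS} shows that $M_S$ is dominant. Together with \eqref{two}, it also shows that every singleton $\{j\}\in M_S$ selects a pair of level $l(j)$. By Lemma~\ref{lem:comb}(ii), $F_S=\{f_l\mid l\in\Lambda\}$, where $\Lambda=\Lambda(M_S)$ and $f_l$ has level $l$. Put $k=|\Lambda|$.

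Where the integrand in \eqref{badsum} is non-zero, Lemma~\ref{lem:net}(iv) gives a bijection $\iota:\Lambda\to\{1,\dots,k\}$ with $t_{\iota(l)}\le\tau_{f_l}$. For $\omega\in\mathcal G'$, one of the following then holds:
\begin{itemize}
\item[(a)] $\tau_{f_l}>\sigma_l^2/\delta$ for some $l\in\Lambda$;
\item[(b)] $t_{\iota(l)}<\delta\sigma_l^2$ for some $l\in\Lambda$;
\item[(c)] $n>k$ and $t_{k+1}<\delta$.
\end{itemize}
Indeed, suppose that all three fail. Then $t_{\iota(l)},\tau_{f_l}\in I_l$ for all $l\in\Lambda$, and there are no further interactions before time $\delta$. Regard a pair $e$ as the linear form $z\mapsto z_e$ on $\R^N$. For $l\in\Lambda$, the independent forms $f_{l'}$ with $l'\in\Lambda$, $l'\ge l$, lie in the span of the equally many forms $e_{\iota(l')}$. So the two spans agree, for every $l\in\Lambda$. Hence $e_{\iota(l)}$ is a combination of the $f_{l'}$, $l'\ge l$, in which $f_l$ occurs. It therefore has length $\asymp\sigma_l$, that is, level $l$. This means that $\omega\in\mathcal G_\Lambda$.

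We now apply Lemma~\ref{lem:meas} to each case and each $\iota$. In case (a) we use $\varphi_{f_l}(\tau_{f_l})\le C\delta^{1/4}\varphi_{f_l}(t_{\iota(l)})^{3/4}$ and $\int_0^\infty\varphi_{f_l}^{3/4}\tau^{-1/2}d\tau\le C\sigma_l$. In case (b) we replace $\varphi_{f_l}$ by the indicator function of $(0,\delta\sigma_l^2)$. In case (c) we add the indicator function of $(0,\delta)$ as a weight on $t_{k+1}$. Each contribution to \eqref{badsum} is at most $C\delta^{1/4}W_S$. This proves \eqref{bad}.

\subsection*{Step 4: The leading term}
Let $X$ be Brownian motion in $\R^{3N}$ with generator $\Delta$ and $X(0)=0$. In $U_\Lambda$, integrate over the widths and sum over the interactions after time $\delta$. Since $e^Ee^{-(1-\delta)H}\psi=e^{\delta E}\psi$, we get
\begin{equation}\label{U}
 U_\Lambda(\bx)=e^{\delta E}\sum_{(e_l)}\int_{\prod I_l}\Ex\Big[\psi(\bx+X(\delta))\prod_{l\in\Lambda}\frac{-q_{e_l}}{|x_{e_l}+X_{e_l}(t_l)|}\Big]\prod_{l\in\Lambda}dt_l.
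\end{equation}
Here the interactions are labelled by $l\in\Lambda$, and $e_l$ runs over the pairs of level $l$.

Fix $\Lambda$ and $(e_l)$. For $j\in Q_\alpha$ let $\phi(j)=\max\{l\in\Lambda\mid j\in e_l\}$ and $T_j=t_{\phi(j)}$. If there is no such $l$, let $\phi(j)=0$ and $T_j=\delta$. The random variable in \eqref{U} depends on $x_j$ and $X_j$ only through $x_j+X_j(T_j)$ and the later increments of $X_j$. So $\partial_{x_j}^{\alpha_j}$ can be put on the Gaussian density of $X_j(T_j)$. It produces a factor $T_j^{-m_j/2}h_{\alpha_j}(X_j(T_j)/\sqrt{T_j})$, where $h_{\alpha_j}$ is a Hermite polynomial.

Substitute $t_l=\sigma_l^2u_l$. The derivative of our term becomes
\[
 \widetilde w:=\prod_{l\in\Lambda}\sigma_l\prod_{j\in Q_\alpha}\sigma_{\phi(j)}^{-m_j}
\]
times an integral over $u\in[\delta,1/\delta]^\Lambda$. The integrand is the expectation of a function of the Gaussian vectors $\sigma_l^{-1}X(\sigma_l^2u_l)$, $l\in\Lambda$, and $X(\delta)$. Their joint covariance converges, uniformly in $u$, to a non-degenerate block diagonal matrix. Moreover, $\bx\to0$ and $x_{e_l}/\sigma_l\to\pm\xi_l$. We translate the Coulomb singularities to the origin and use dominated convergence. The integral then converges to its value for independent vectors.

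Let $M\in\mathcal M_\alpha$ have as its two-element blocks those fibres $\phi^{-1}(l)$, $l\in\Lambda$, that have two elements. Since $\phi(j)\le l(j)$,
\[
 \frac{\widetilde w}{w_M}=\prod_{\substack{l\in\Lambda\\ \phi^{-1}(l)=\emptyset}}\sigma_l\ \prod_{\{j\}\in M}\Big(\frac{\sigma_{l(j)}}{\sigma_{\phi(j)}}\Big)^{m_j-1}\le1.
\]
By \eqref{two}, $\widetilde w/w\to0$ unless $M$ is dominant, $\Lambda=\Lambda(M)$ and $\phi=\phi_M$. In that case $e_l\supset J_l$ for all $l\in\Lambda$, and $\widetilde w=w_M$. Conversely, if $M$ is dominant, every choice of pairs $e_l\supset J_l$ of level $l\in\Lambda(M)$ gives $\phi=\phi_M$. This follows from Lemma~\ref{lem:comb}(i).

For such a term put $\beta_l=\sum_{j\in J_l}\alpha_j\in\N_0^3$. The limit of the integral is
\[
 e^{\delta E}\,\Ex[\psi(X(\delta))]\prod_{l\in\Lambda}(-1)^{n_l^-}\int_\delta^{1/\delta}\partial_{\xi_l}^{\beta_l}\,\Ex\Big[\frac{-q_{e_l}}{|\xi_l+X_{e_l}(u)|}\Big]du.
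\]
Let $\gamma_e=-Z/2$ if $0\in e$, and $\gamma_e=1/4$ otherwise. The generator of $X_e$ is $\Delta$ in the first case and $2\Delta$ in the second. Since $\Delta|x|=2/|x|$ in $\R^3$, the last integral equals
\[
 \gamma_{e_l}\,\partial_{\xi_l}^{\beta_l}\Big(\Ex|\xi_l+X_{e_l}(\delta)|-\Ex|\xi_l+X_{e_l}(1/\delta)|\Big).
\]
By scaling, the second term contributes $O(\delta^{(|\beta_l|-1)/2})$, and $|\beta_l|\ge2$ by \eqref{two}. So the expression tends to $\gamma_{e_l}\partial^{\beta_l}|\xi_l|$ as $\delta\to0$.

Let first $p\to\infty$ and then $\delta\to0$. From \eqref{null}, \eqref{bad} and $\psi(0)\ne0$ we obtain
\begin{equation}\label{zero}
 \sum_{M\ \mathrm{dominant}}\theta_M\prod_{l\in\Lambda(M)}(-1)^{n_l^-}\,\Gamma_l\;\partial^{\beta_l}|\xi_l|=0\qquad\text{for all }\xi\in\mathcal O,
\end{equation}
where $\Gamma_l$ is the sum of $\gamma_e$ over the pairs $e\supset J_l$ of level $l$.

\subsection*{Step 5: Absence of cancellation}
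If $|J_l|=2$, then $\Gamma_l=\frac14$. If $J_l$ is a singleton, say $J_l=A_l$, then
\[
 \Gamma_l=\tfrac14|B_l|\quad\text{if }0\notin B_l,\qquad
 \Gamma_l=\tfrac14\big(|B_l|-1-2Z\big)\quad\text{if }0\in B_l.
\]
Since $1\le|B_l|\le N$, the hypothesis on $Z$ gives $\Gamma_l\ne0$. By Lemma~\ref{lem:comb}(iii), the numbers $n_l^-$, $\Gamma_l$ and $|\beta_l|=n_l^++n_l^-$ depend only on $\Lambda(M)$.

The term with index $M$ in \eqref{zero} is homogeneous in each $\xi_l$. Its degree is $1-|\beta_l|<0$ for $l\in\Lambda(M)$, and $0$ for the other $l$. So the terms with a given set $\Lambda(M)=\Lambda$ sum to zero separately.

By induction on $|\beta|$ we have $\partial^\beta|x|=|x|^{1-2|\beta|}H_\beta(x)$, where $H_\beta$ is a polynomial satisfying
\[
 H_\beta(z)=z^\beta\prod_{i=0}^{|\beta|-1}(1-2i)\qquad\text{for }z\in\C^3\text{ with }z\cdot z=0.
\]
Fix a set $\Lambda$ that occurs in \eqref{zero}. Removing the common non-zero factors, we get the polynomial identity
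\[
 \sum_{\substack{M\ \mathrm{dominant}\\ \Lambda(M)=\Lambda}}\theta_M\prod_{l\in\Lambda}H_{\beta_l}(\xi_l)=0.
\]
Evaluate it with all $\xi_l$ equal to $z=(3,4,5\mathrm i)$. As $\sum_l\beta_l=\alpha_1+\dots+\alpha_N$ for every $M$, the left side is a non-zero multiple of $z^{\alpha_1+\dots+\alpha_N}\sum\theta_M$. This is not zero. The contradiction proves Theorem~\ref{thm:opt}.\qed

\section{Proof of Theorem~\ref{thm:rho}}\label{sec:rho}

It suffices to treat $\rho_1$. Fix $x_1\ne0$ and let $r=\min\{1,|x_1|\}$. Choose $\chi\in C_c^\infty(B(x_1,r))$ with $0\le\chi\le1$, $\chi(x_1)=1$ and $|\nabla\chi|\le2/r$. For $h\in\C^3$ and $\bx=(x_1,\hat\bx_1)$ put
\[
 \bv(h)=(\chi(x_1)h,\dots,\chi(x_N)h),\qquad\mathcal L(\bx)=\|\psi\|_{L^2(B(\bx,R))}.
\]
Since $\chi(0)=0$, we have $|v_e|\le2|h|r_e/r$ for all pairs. Thus $\bv(h)\in T_\bx$, and every forest satisfies
\[
 \|\bv(h)\|_F\le C|h|/r,\qquad\|\bv(h)\|_F\prod_{e\in F}r_e\le C|h|.
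\]
Proposition~\ref{prop:dir} gives $|\partial^m_{\bv(h)}\psi(\bx)|\le C_R^m\,m!\,r\,(|h|/r)^m\mathcal L(\bx)$ for $m\ge1$. So, for a small $\eta>0$ depending only on $R,N,Z,E$, the series
\[
 \Psi(h,\bx)=\sum_{m\ge0}\frac1{m!}\,\partial^m_{\bv(h)}\psi(\bx)
\]
is holomorphic in $|h|<\eta r$, and $|\Psi(h,\bx)-\psi(\bx)|\le Cr\mathcal L(\bx)$ there. For small $\eta$ we also have $\bv(h)\in D(\bx)$. By Lemma~\ref{lem:dec}, $\Psi(h,\bx)=\psi(\bx+\bv(h))$ for real $h$.

For real $|h|<r/4$, the map $u\mapsto u+\chi(u)h$ is a diffeomorphism of $\R^3$ with Jacobian $1+h\cdot\nabla\chi(u)$. Applying it in each of the variables $x_2,\dots,x_N$, we find
\[
 \rho_1(x_1+h)=\int\Psi(h,\bx)\,\overline{\Psi(\bar h,\bx)}\,\prod_{j=2}^N\big(1+h\cdot\nabla\chi(x_j)\big)\,d\hat\bx_1.
\]
By \eqref{apriori}, $|\psi|\le C\mathcal L$. By Fubini's theorem,
\[
 \int\mathcal L^2\,d\hat\bx_1\le C\int_{B(x_1,R)}\rho_1,\qquad
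 \int_{\{|x_j-x_1|<r\}}\mathcal L^2\,d\hat\bx_1\le Cr^3\int_{B(x_1,R)}\rho_1\quad(j\ge2).
\]
The product of the Jacobians is bounded, and it equals $1$ unless $|x_j-x_1|<r$ for some $j\ge2$. Hence the formula extends $\rho_1(x_1+h)$ holomorphically to $|h|<\eta r$, with
\[
 |\rho_1(x_1+h)-\rho_1(x_1)|\le C(r+r^3)\int_{B(x_1,R)}\rho_1.
\]
Cauchy's inequalities complete the proof.\qed

\appendix
\section{A Gaussian expansion of the heat kernel}\label{app}

Let $0<t\le1$. A \emph{diagram} $\omega$ of duration $t$ is a list of $n\ge0$ \emph{interactions} $(e_i,t_i,s_i)$. Here $e_i$ is any pair, $s_i>0$ is a width, and the times satisfy $0=t_0<t_1<\dots<t_n<t_{n+1}=t$. Put $\delta_i=t_i-t_{i-1}$, and let $p_t(\bx)=(4\pi t)^{-3N/2}e^{-|\bx|^2/4t}$. With $\bx^0=\bx$ and $\bx^{n+1}=\by$, define
\begin{equation}\label{K}
 K_\omega(\bx,\by)=\int\prod_{i=1}^{n+1}p_{\delta_i}(\bx^i-\bx^{i-1})\prod_{i=1}^ne^{-|x^i_{e_i}|^2/s_i^2}\,d\bx^1\cdots d\bx^n.
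\end{equation}
Integration against $d\mu_t(\omega)$ means summation over $n$ and $e_1,\dots,e_n$, and integration against
\[
 \prod_{i=1}^n\frac{-2q_{e_i}}{\sqrt\pi\,s_i^2}\,ds_i\,dt_i.
\]
For $d|\mu_t|$, replace $-q_{e_i}$ by $|q_{e_i}|$. Recall that $|x|^{-1}=\frac2{\sqrt\pi}\int_0^\infty e^{-|x|^2/s^2}s^{-2}ds$. Expanding the exponential in the Feynman--Kac formula \cite{Si} therefore gives
\[
 e^{-t(-\Delta+\ell V)}(\bx,\by)=\int\ell^nK_\omega(\bx,\by)\,d\mu_t(\omega),\qquad0<\ell\le1.
\]
The expansion converges absolutely, by Lemma~\ref{lem:net}(i) and Lemma~\ref{lem:meas} with $k=0$.

For a pair $e$, let $\tau_e$ be the least $t_i$ such that the endpoints of $e$ are joined by a path with edges among $e_1,\dots,e_i$. If there is no such $i$, let $\tau_e=\infty$.

\begin{lem}\label{lem:net}
Let $k_\omega=K_\omega(0,0)$. There are $c_e,b_{jk},a_e\ge0$, depending on $\omega$, such that
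\begin{equation}\label{gauss}
 K_\omega=k_\omega e^{-\mathcal E},\qquad
 \mathcal E(\bx,\by)=\sum_ec_e|x_e|^2+\sum_{j,k=1}^Nb_{jk}|x_j-y_k|^2+\sum_ea_e|y_e|^2.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $\mathcal E(\bx,\by)\ge|\bx-\by|^2/(4t)$.
\item[(ii)] $\sum_kb_{jk}\le1/(4t)$ for every $j$.
\item[(iii)] $c_e\le N/(4\tau_e)$ for every pair $e$.
\item[(iv)] If $F$ is a forest with $\tau_e<\infty$ for all $e\in F$, then $n\ge|F|$, and there is a bijection $\iota:F\to\{1,\dots,|F|\}$ with $t_{\iota(e)}\le\tau_e$.
\end{itemize}
\end{lem}

\begin{proof}
The integrand in \eqref{K} is a constant times $e^{-\mathcal Q}$, where
\[
 \mathcal Q=\sum_{i=1}^{n+1}\sum_{j=1}^N\frac{|x_j^i-x_j^{i-1}|^2}{4\delta_i}+\sum_{i=1}^n\frac{|x^i_{e_i}|^2}{s_i^2}.
\]
This is the energy of a network with non-negative conductances. Its nodes are the $(j,i)$, carrying the values $x_j^i$, and a ground node with value $0$. The interior nodes are those with $1\le i\le n$.

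Suppose that an interior node with value $u$ is joined, by conductances $\kappa_a$, to nodes with values $u_a$. With $\kappa=\sum_a\kappa_a$ and $\bar u=\kappa^{-1}\sum_a\kappa_au_a$, we have
\[
 \sum_a\kappa_a|u-u_a|^2=\kappa|u-\bar u|^2+\sum_{a<b}\frac{\kappa_a\kappa_b}{\kappa}|u_a-u_b|^2.
\]
So integrating over $u$ gives a constant factor and leaves a smaller network of the same kind. Its energy is the minimum of the old one over $u$. Eliminating all interior nodes gives \eqref{gauss}, and shows that $\mathcal E$ is the minimum of $\mathcal Q$ over the interior values. The same holds, with the same coefficients, for scalar values at the nodes. We use scalar values in (ii) and (iii).

(i) Drop the last sum in $\mathcal Q$ and use the Cauchy--Schwarz inequality.

(ii) Take the boundary values $x_j=0$, $y_j=1$ for $1\le j\le N$, and let $h$ be the minimiser. It is harmonic at the interior nodes. The function equal to $t_i/t$ at $(j,i)$ and to $0$ at the ground has the same boundary values and is superharmonic. By the maximum principle, $h(j,1)\le t_1/t$. Differentiating $\mathcal E=\min\mathcal Q$ with respect to $x_j$ gives $\sum_kb_{jk}=h(j,1)/(4t_1)\le1/(4t)$.

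(iii) The endpoints of $e$ lie in different components of the graph on $\{0,\dots,N\}$ with edges $\{e_i\mid t_i<\tau_e\}$. Let $A$ be one of these two components that does not contain $0$. Give the node $(j,i)$ the value $(1-t_i/\tau_e)_+$ if $j\in A$, and $0$ otherwise. Then $|x_e|=1$, and the last sum in $\mathcal Q$ vanishes. Hence $c_e\le\mathcal E\le\mathcal Q\le|A|/(4\tau_e)$.

(iv) Number the pairs of $F$ as $f_1,f_2,\dots$, in order of increasing $\tau$. The endpoints of each of $f_1,\dots,f_a$ are joined by interactions with $t_i\le\tau_{f_a}$. Since these $a$ pairs form a forest, there are at least $a$ such interactions. So $t_a\le\tau_{f_a}$, and we take $\iota(f_a)=a$.
\end{proof}

\begin{lem}\label{lem:meas}
Let $0\le k\le N+1$, and let $\varphi_1,\dots,\varphi_k:(0,\infty)\to[0,1]$ be non-increasing. With $C=C(N,Z)$,
\[
 \int_{\{n\ge k\}}k_\omega\prod_{i=1}^k\varphi_i(t_i)\,d|\mu_t|(\omega)\le Ct^{-3N/2}\prod_{i=1}^k\int_0^\infty\varphi_i(\tau)\,\frac{d\tau}{\sqrt\tau}.
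\]
\end{lem}

\begin{proof}
We have $p_a(\bx')p_b(\by-\bx')=p_{a+b}(\by)\,p_{ab/(a+b)}\big(\bx'-\frac a{a+b}\by\big)$. The Coulomb potential of a three-dimensional radial Gaussian is largest at its centre. Hence
\[
 \int p_a(\bx')\,|x'_e|^{-1}p_b(\by-\bx')\,d\bx'\le\sqrt{\frac{a+b}{ab}}\;p_{a+b}(\by).
\]
Integrate $k_\omega$ over the widths, and apply this inequality to $\bx^1,\dots,\bx^n$ in turn. The factors telescope, and we get
\[
 \int k_\omega\prod_{i=1}^n\frac{2\,ds_i}{\sqrt\pi\,s_i^2}\le p_t(0)\sqrt t\,\prod_{i=1}^{n+1}\delta_i^{-1/2}.
\]

Let $q=\sum_e|q_e|$ and $\kappa=4\pi q^2$. Put $\varphi_i=1$ for $i>k$, and $G_i(\tau)=\varphi_i(\tau)e^{-\kappa\tau}\tau^{-1/2}$. Since $\varphi_i(t_i)\le\varphi_i(\delta_i)$ and $\sum_i\delta_i=t\le1$, the diagrams with $n$ interactions contribute at most
\[
 q^ne^\kappa p_t(0)\sqrt t\int\prod_{i=1}^{n+1}G_i(\delta_i)\,dt_1\cdots dt_n.
\]
At least one gap satisfies $\delta_i\ge t/(n+1)$. For that gap, monotonicity gives $G_i(\delta_i)\le\frac{n+1}t\int_0^tG_i$. Use the other $n$ gaps as integration variables, and sum over $i$. The last integral is then at most
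\[
 \frac{(n+1)^2}t\prod_{i=1}^{n+1}\int_0^tG_i(\tau)\,d\tau.
\]
Finally, $\int_0^tG_{n+1}\le2\sqrt t$, and $\int_0^tG_i\le\sqrt{\pi/\kappa}=1/(2q)$ for $k<i\le n$. The lemma follows, since $\sum_{n\ge k}(n+1)^22^{k-n}<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACN} B.~Ammann, C.~Carvalho, and V.~Nistor, \emph{Regularity for eigenfunctions of Schr\"odinger operators}, Lett. Math. Phys. \textbf{101} (2012), 49--84.

\bibitem{AMN} B.~Ammann, J.~Mougel, and V.~Nistor, \emph{A regularity result for the bound states of $N$-body Schr\"odinger operators: Blow-ups and Lie manifolds}, arXiv:2012.13902.

\bibitem{analytic} S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and T.~{\O}.~S{\o}rensen, \emph{Analyticity of the density of electronic wavefunctions}, Ark. Mat. \textbf{42} (2004), 87--106.

\bibitem{sharp} \bysame, \emph{Sharp regularity results for Coulombic many-electron wave functions}, Comm. Math. Phys. \textbf{255} (2005), 183--227.

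\bibitem{KS} \bysame, \emph{Analytic structure of many-body Coulombic wave functions}, Comm. Math. Phys. \textbf{289} (2009), 291--310.

\bibitem{FSob} S.~Fournais and A.~V.~Sobolev, \emph{Eigenvalue asymptotics for the one-particle density matrix and one-particle kinetic energy density operator}, arXiv:2608.09570.

\bibitem{FS} S.~Fournais and T.~{\O}.~S{\o}rensen, \emph{Estimates on derivatives of Coulombic wave functions and their electron densities}, arXiv:1803.03495. Statement numbers refer to the version of March 2018.

\bibitem{He} P.~Hearnshaw, \emph{Boundedness of the fifth derivative for the one-particle Coulombic density matrix at the diagonal}, arXiv:2301.02848.

\bibitem{HS} P.~Hearnshaw and A.~V.~Sobolev, \emph{The diagonal behaviour of the one-particle Coulombic density matrix}, arXiv:2207.03963.

\bibitem{Hu} W.~Hunziker, \emph{Distortion analyticity and molecular resonance curves}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{45} (1986), 339--358.

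\bibitem{Je} T.~Jecko, \emph{A new proof of the analyticity of the electronic density of molecules}, Lett. Math. Phys. \textbf{93} (2010), 73--83.

\bibitem{Kato} T.~Kato, \emph{On the eigenfunctions of many-particle systems in quantum mechanics}, Comm. Pure Appl. Math. \textbf{10} (1957), 151--177.

\bibitem{KY} H.-C.~Kreusler and H.~Yserentant, \emph{The mixed regularity of electronic wave functions in fractional order and weighted Sobolev spaces}, Numer. Math. \textbf{121} (2012), 781--802.

\bibitem{Li} E.~H.~Lieb, \emph{Bound on the maximum negative ionization of atoms and molecules}, Phys. Rev. A \textbf{29} (1984), 3018--3028.

\bibitem{MM} Y.~Maday and C.~Marcati, \emph{Weighted analyticity of Hartree--Fock eigenfunctions}, arXiv:2010.06923.

\bibitem{MY} P.~Ming and H.~Yu, \emph{Sharp mixed spectral Barron regularity of Coulombic many-electron wave functions}, arXiv:2609.00872.

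\bibitem{SY} S.~Scholz and H.~Yserentant, \emph{On the approximation of electronic wavefunctions by anisotropic Gauss and Gauss--Hermite functions}, arXiv:1612.00360.

\bibitem{Si} B.~Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 447--526.

\bibitem{Zh} G.~M.~Zhislin, \emph{A study of the spectrum of the Schr\"odinger operator for a system of several particles}, Trudy Moskov. Mat. Ob\v{s}\v{c}. \textbf{9} (1960), 81--120.

\end{thebibliography}

\end{document}
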